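\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pmono}{p^{mono}}
\newcommand{\pstr}{p^{strategic}}
\newcommand{\pmulti}{p^{multi}}
\newcommand{\Dav}{\Delta^{average}}
\newcommand{\Dmax}{\Delta^{max}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large A Counting Proof that the Monopolistic Price Mechanism\\
is Nearly Incentive Compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavi, Sattath and Zohar proposed the \emph{monopolistic price} (MP) mechanism
for setting Bitcoin fees, and Yao proved their conjecture that it is nearly
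incentive compatible when there are many users with iid values. We give a short
proof of Yao's theorem by counting the winners in two ways. The proof treats all
distributions alike, and it extends the worst-case statement from bounded
support to finite mean. A weighted form of the same count bounds the average
discount of $n$ users by $6/\sqrt n$, which is the optimal rate conjectured by
Lavi, Sattath and Zohar. We also prove near incentive compatibility against bid
splitting for every distribution with finite mean, and show that it can fail
when the mean is infinite.
\end{abstract}

\section{Introduction}

A blockchain needs a rule for deciding which transactions enter a block and what
they pay. Ideally the rule is \emph{incentive compatible} (IC), so that a user
can simply report what inclusion is worth to her. Lavi, Sattath and Zohar
\cite{LSZ} proposed the \emph{monopolistic price} (MP) mechanism, in which the
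miner charges the single price that earns the most from the submitted bids. A
user can sometimes lower this price by underbidding. They conjectured that, for
iid values, the resulting discount vanishes as the number $n$ of users grows.

Yao \cite{Yao} established this. His main theorem says that the expected
\emph{largest} discount tends to zero for every distribution with bounded
support. From it he derives that the \emph{average} discount tends to zero for
every distribution. The difficulty is that many prices may be optimal for the
underlying distribution. Yao cuts the support into short intervals, generates the
sample in three phases, and uses an anti-concentration estimate to show that the
best revenues in separated ranges are rarely close. Gaps in the support, atoms,
and values near zero require further arguments, which are sketched or omitted.

We give a proof that needs none of these steps. A user who obtains a substantial
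discount must make the block substantially larger. Counting the winners in two
ways shows that optimal underbidding enlarges the block by only $O(\sqrt n)$ in
expectation. This bounds the average discount. The largest discount is then
small too, because a constant fraction of the users all attain it. The complete
argument occupies Sections 5 and 6. Its only outside tools are the law of large
numbers and the uniform convergence of the empirical distribution function.

The later sections are supplements. Section 7 obtains the optimal rate
$O(1/\sqrt n)$. Sections 8 and 9 treat the attack in which a user splits her
bid. For this attack both limit theorems are stated in \cite{Yao} without proof.
We prove the first, and show that the second needs a correction.

\medskip
\noindent\emph{Related Work:} MP is the optimal single-price benchmark of
Goldberg et al.\ \cite{GHKSW} for digital goods. Distributions with finite
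support were handled in \cite{LSZ}; see also Azevedo and Budish \cite{AB}. Deng
et al.\ \cite{Deng} studied a guarded version of MP under a related worst-case
measure that allows several bids to change. For one changed bid they obtained
the rates $O(n^{-1/3}\log^2 n)$ for support in $[1,D]$ and $O(n^{-1/2}\log^3 n)$
for monotone hazard rate.

Our count is a leave-one-out argument of a kind familiar in learning theory
\cite{BE}. In particular, Mukherjee et al.\ \cite{MNPR} derive the stability of
empirical risk minimization from its consistency, using a leave-one-out
difference that has a fixed sign and a small mean. We apply this pattern to the
number of winners. The view of the strategic price as a threshold (Lemma 1) is
present in \cite{LSZ}, and Lemma 3(b) extends their observation that the highest
bidder has the largest discount. Both lemmas are proved here in full.

\section{Review of the Model and Known Results}

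The model is that of \cite{LSZ,Yao}. Theorem numbers quoted from \cite{Yao}
refer to the arXiv version.

\subsection{The Monopolistic Price (MP) Mechanism}

Let $v=(v_1,\dots,v_n)$ be nonnegative bids, sorted as $b_1\ge\dots\ge b_n$. For
$w\ge0$ let $N_v(w)$ be the number of bids that are at least $w$. We say that
the price $w$ \emph{earns} $wN_v(w)$. The miner's revenue is
\[
R(v)=\max_{w\ge 0}\,wN_v(w)=\max_k\,k\,b_k ,
\]
and $\pmono(v)$ is the \emph{smallest} price that earns $R(v)$. The
$k^*(v)=N_v(\pmono(v))$ users who bid at least this price \emph{win}, and each
pays it.

Write $v_{-i}$ or $v_{-S}$ for $v$ with the user $i$ or the set $S$ of users
deleted. The lowest winning bid available to user $i$ is
\[
\pstr(v_{-i})=\min\{t\ge0:\ \pmono(t,v_{-i})\le t\}.
\]
Her \emph{discount ratio} is
\[
\delta_i(v)=
\begin{cases}
1-\pstr(v_{-i})/\pmono(v)&\text{if } v_i\ge \pstr(v_{-i}),\\
0&\text{otherwise.}
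\end{cases}
\]
If all bids are zero, all discounts are taken to be zero. Put
$\delta_{max}=\max_i\delta_i$. For $n\ge 2$ values drawn iid from a distribution
$F$ on $[0,\infty)$, let
\[
\Dav_n(F)=E[\delta_1(v)],\qquad \Dmax_n(F)=E[\delta_{max}(v)].
\]

\begin{known}[{\cite[Theorems 1 and 2]{Yao}}]\label{A}
If $F$ has bounded support, then $\Dmax_n(F)\to0$. For every $F$,
$\Dav_n(F)\to0$.
\end{known}

The journal version of \cite{LSZ} conjectures the rate $O(1/\sqrt n)$ in both
statements, with constants that may depend on $F$.

\subsection{The Multiple Strategic Bids (MSB) Attack}

A user may replace her bid by $u\ge1$ bids, all of which must win. The least
cost of doing so is
\[
\pmulti(v_{-i})=\min\{u\,t_u:\ u\ge1,\
t_1\ge\dots\ge t_u\ge\pmono(t_1,\dots,t_u,v_{-i})\}.
\]
We write $\widetilde\delta_i$, $\widetilde\Delta^{average}_n$ and
$\widetilde\Delta^{max}_n$ for the quantities above with $\pmulti$ in place of
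$\pstr$. Theorem 4 of \cite{Yao} asserts that both parts of Theorem \ref{A} hold
for these quantities as well.

\subsection{The Empirical Distribution}

Let $H(w)=\Pr_{z\sim F}\{z\ge w\}$. We use the following classical inequality,
which holds with or without atoms.

\begin{known}[Dvoretzky, Kiefer and Wolfowitz \cite{DKW}; Massart \cite{Mas}]
Let $x$ consist of $m$ iid samples from any $F$, and let
$Z=\sup_w|N_x(w)-mH(w)|$. Then $\Pr\{Z>t\}\le 2e^{-2t^2/m}$ for all $t>0$.
\end{known}

Since $E[Z^2]\le\int_0^\infty\min\{1,2e^{-2y/m}\}\,dy=m(1+\ln2)/2<m$, we have
\begin{equation}\label{dkw}
E\Big[\sup_w|N_x(w)-mH(w)|\Big]\le\sqrt m .
\end{equation}

\section{Main Results}

\subsection{Near Incentive Compatibility of MP}

The first two theorems together contain Theorem \ref{A}. We state them in the
order in which we prove them, which is the reverse of the order in \cite{Yao}.

\begin{theorem}\label{avg}
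For every $F$ and every $n\ge2$, $\Dav_n(F)\le4n^{-1/4}$.
\end{theorem}

\begin{theorem}\label{max}
If $F$ has bounded support, or more generally a finite mean, then
$\Dmax_n(F)\to0$.
\end{theorem}

Adding weights to the proof gives the conjectured rate.

\begin{theorem}\label{sharp}
For every $F$ and every $n\ge2$, $\Dav_n(F)\le6/\sqrt n$. If $F$ has bounded
support, or more generally a finite variance, then $\Dmax_n(F)=O(1/\sqrt n)$.
\end{theorem}

Here and below, constants in $O(\cdot)$ may depend on $F$.

\begin{remark}
The rate is optimal, by an example from \cite{LSZ}. Let $F$ be uniform on
$\{1,2\}$ and let $n$ be even. With probability $\Theta(1/\sqrt n)$ exactly
$n/2+1$ users have value $2$, and each of them then has discount $1/2$. Also,
the hypothesis of Theorem \ref{max} cannot be dropped, since the conclusion
fails when $H(w)=1/w$ for $w\ge1$ \cite[Theorem 3]{Yao}.
\end{remark}

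\subsection{The Effect of Splitting Bids}

\begin{theorem}\label{msb}
(a) If $F$ has a finite mean, then
$\widetilde\Delta^{average}_n(F)\le\widetilde\Delta^{max}_n(F)\to0$. If $F$ has
a finite variance, the rate is $O(1/\sqrt n)$.

\noindent(b) For every $F$,
$E\big[\widetilde\delta_1(v)\,\one\{v_1\ge\pmono(v)\}\big]\to0$.
\end{theorem}

Part (b) counts only the users who win when they bid truthfully. Without this
restriction the statement is false.

\begin{theorem}\label{counter}
There is a distribution $F$ with $\limsup_n\widetilde\Delta^{average}_n(F)>0$.
\end{theorem}

Thus the worst-case half of \cite[Theorem 4]{Yao} holds as stated, while the
average-case half needs a restriction such as those in Theorem \ref{msb}.

\section{An Overview of the Proof for Theorems 1 and 2}

Let $k$ be the number of winners when everyone is truthful. Let $K$ be the
number of winners when user 1 bids her strategic price $s$ instead. The price is
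then $s$, the lowest she can bring about, so $K\ge k$. The miner accepts a much
lower price only in return for many more winners. Hence it suffices to show that
$K$ and $k$ have nearly the same mean.

Consider the probability that user 1 wins when truthful. By symmetry it is
$E[k]/n$. It is also $E[H(s)]$, because she wins exactly when $v_1\ge s$, and
$s$ depends only on the other users. But $K/n$ is essentially the empirical
estimate of $H(s)$, and such estimates are accurate at all prices at once. So
$E[K]$ is close to $E[k]$. We never need to know where the price lies, or how
many prices are optimal for $F$.

For Theorem \ref{max}, note that a bid well above the price affects the outcome
only by being counted. The highest bidders are therefore interchangeable, and
they all have the largest discount. If there are $cn$ of them, the largest
discount is at most $1/c$ times the average.

\section{Proof of Theorem 1}

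\begin{lemma}[Threshold]\label{threshold}
Let $x=v_{-i}$. Then $\pstr(x)$ is the least $w\ge0$ satisfying
\begin{equation}\label{feasible}
w\,(N_x(w)+1)\ge R(x).
\end{equation}
Whatever user $i$ bids, the price is at least $\pstr(x)$, and she wins if and
only if her bid is at least $\pstr(x)$.
\end{lemma}

\begin{proof}
The left side of \eqref{feasible} is upper semicontinuous and unbounded, so
there is a least solution $s$. Let user $i$ bid $t$, and let $p=\pmono(t,x)$.
Then $p(N_x(p)+1)\ge R(t,x)\ge R(x)$, so $p\ge s$. In particular she loses if
$t<s$. If $t\ge s$, the price $s$ earns $s(N_x(s)+1)\ge R(x)$, while every price
above $t$ earns at most $R(x)$. Ties go to the lower price, so $p\le t$ and she
wins.
\end{proof}

It follows that $0\le\delta_i\le1$, and that losers have discount zero. Now let
$v$ be random, let $W$ be the event that user 1 wins, and put
\[
x=v_{-1},\quad s=\pstr(x),\quad K=N_x(s)+1,\quad p=\pmono(v),\quad k=k^*(v).
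\]
Lemma \ref{threshold} gives $s\le p$ and $sK\ge R(x)\ge p(k-1)$. Therefore
\begin{equation}\label{pointwise}
k\le K\qquad\text{and}\qquad \delta_1(v)\le\one_W\cdot\frac{K-k+1}{K}.
\end{equation}

\begin{lemma}[Double Counting]\label{count}
$E[K-k]\le1+\sqrt n$.
\end{lemma}

\begin{proof}
By symmetry, $E[k]=n\Pr\{W\}$. By Lemma \ref{threshold}, $W$ is the event
$v_1\ge s$, and $s$ is independent of $v_1$. Hence $E[k]=nE[H(s)]$. On the other
hand, Eq.~\eqref{dkw} gives $E[K]\le1+(n-1)E[H(s)]+\sqrt n$.
\end{proof}

Let $\epsilon>0$. By symmetry again,
$\Pr\{W,\ k\le\epsilon n\}=\frac1nE[k\,\one\{k\le\epsilon n\}]\le\epsilon$.
When $k>\epsilon n$, Eq.~\eqref{pointwise} bounds $\delta_1$ by
$(K-k+1)/(\epsilon n)$, a quantity that is never negative. Thus
\[
\Dav_n(F)\le\epsilon+\frac{E[K-k+1]}{\epsilon n}
\le\epsilon+\frac{3}{\epsilon\sqrt n}.
\]
Taking $\epsilon=n^{-1/4}$ gives Theorem \ref{avg}. \qed

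\section{Proof of Theorem 2}

For $1\le\ell\le n$, let $T$ be the set of the $\ell$ highest bidders, with ties
broken by index. Let $G$ be the event that $b_1+\dots+b_\ell<R(v)$.

\begin{lemma}[Top Bidders]\label{top}
Suppose that $G$ holds. Then

\noindent(a) $\pmono(v_{-S})\le b_\ell$ for every $S\subseteq T$;

\noindent(b) $\delta_i(v)=\delta_{max}(v)$ for every $i\in T$.
\end{lemma}

\begin{proof}
(a) Deleting a bid $v_j$ lowers what any price earns by at most $v_j$. Hence
\[
R(v_{-S})\ge R(v)-\sum_{j\in S}v_j>\sum_{j\in T\setminus S}v_j .
\]
A price above $b_\ell$ earns at most the last sum from $v_{-S}$, so it is not
optimal.

(b) Let $i\in T$. By (a) with $S=\emptyset$ and $S=\{i\}$, user $i$ wins and
$q=\pmono(v_{-i})$ is at most $v_i$. Let $j$ be any winner, and let
$w=\pstr(v_{-j})\le v_j$. Then
\[
w\,(N_{v_{-i}}(w)+1)\ \ge\ w\,(N_{v_{-j}}(w)+1)\ \ge\ R(v_{-j})
\ \ge\ q\,(N_v(q)-1)\ =\ R(v_{-i}).
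\]
By Lemma \ref{threshold}, $\pstr(v_{-i})\le w$, and so $\delta_i\ge\delta_j$.
\end{proof}

We may assume that $F$ is not concentrated at $0$, since otherwise all discounts
vanish.

\begin{fact}\label{good}
If $F$ has a finite mean, there is $c\in(0,1)$ such that $\Pr\{\overline G\}\to0$
for $\ell=\lceil cn\rceil$. If $F$ has a finite variance, then
$\Pr\{\overline G\}=O(1/n)$.
\end{fact}

\begin{proof}
Choose $a$ with $r=aH(a)>0$, and $D\ge a$ with $E[(v_1-D)^+]\le r/3$. (For
bounded support, take $D$ above the support; all the terms $(v_i-D)^+$ then
vanish.) Put $c=r/(3D)$. We have $R(v)\ge aN_v(a)$ and
$b_1+\dots+b_\ell\le\ell D+\sum_i(v_i-D)^+$. So $G$ holds whenever
\[
\sum_{i=1}^n\big(a\one\{v_i\ge a\}-(v_i-D)^+\big)>\frac{rn}3+D .
\]
The summands are iid with mean at least $2r/3$. Apply the law of large numbers,
or Chebyshev's inequality if the variance is finite.
\end{proof}

On $G$, Lemma \ref{top}(b) gives $\ell\,\delta_{max}\le\sum_i\delta_i$. Taking
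expectations,
\begin{equation}\label{maxavg}
\Dmax_n(F)\le\frac1c\,\Dav_n(F)+\Pr\{\overline G\}.
\end{equation}
Both terms tend to zero. Theorem \ref{max} follows, and the proof of Theorem
\ref{A} is complete. \qed

\section{Proof of Theorem 3}

By Eq.~\eqref{maxavg} and Fact \ref{good}, it suffices to bound $\Dav_n(F)$. We
keep the notation of Section 5, and replace the cutoff $\epsilon n$ by the
weight $g(t)=1+\ln(n/t)$. Since $1-k/K\le\ln(K/k)$, Eq.~\eqref{pointwise} gives
\[
\delta_1\le\one_W\Big(\frac1k+g(k)-g(K)\Big).
\]
We count in two ways as before. By symmetry, $nE[\one_W f(k)]=E[kf(k)]$ for
every function $f$. By independence, $E[\one_W g(K)]=E[H(s)g(K)]$. Also $tg(t)$
is increasing on $[1,n]$, and $1\le k\le K\le n$. Hence
\begin{equation}\label{weighted}
n\Dav_n(F)\le1+E\big[kg(k)-nH(s)g(K)\big]\le1+E\big[(K-nH(s))\,g(K)\big].
\end{equation}
With Eq.~\eqref{dkw}, this already yields the rate $O(\log n/\sqrt n)$. To
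remove the logarithm, we use that the sampling error is smaller in the tail. For
$0<\theta\le1$ let
\[
Z_\theta=\sup\{(N_x(w)-nH(w))^+:\ H(w)\le\theta\}.
\]

\begin{fact}\label{tail}
$E[Z_\theta]\le2\sqrt{n\theta}$.
\end{fact}

\begin{proof}
The set $I=\{w:H(w)\le\theta\}$ is a half-line of probability $\mu\le\theta$.
If $\mu=0$ then $Z_\theta=0$ almost surely. Otherwise let $M$ be the number of
entries of $x$ in $I$. Since $H(w)\le\mu$ on $I$,
\[
Z_\theta\le\sup_{w\in I}\big|N_x(w)-MH(w)/\mu\big|+\big|M-(n-1)\mu\big|.
\]
Given $M$, the entries in $I$ are iid from $F$ conditioned on $I$. So by
Eq.~\eqref{dkw} the first term has mean at most $E[\sqrt M]\le\sqrt{n\theta}$.
The second has mean at most $\sqrt{\mathrm{Var}(M)}\le\sqrt{n\theta}$.
\end{proof}

For $K/n\le\theta\le1$ we have $K-nH(s)\le1+Z_\theta$. Indeed, this holds by
definition if $H(s)\le\theta$, and otherwise the left side is negative. As
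$g(K)=1+\int_{K/n}^1d\theta/\theta$, it follows that
\[
(K-nH(s))\,g(K)\le1+Z_1+\int_{1/n}^1(1+Z_\theta)\,\frac{d\theta}{\theta}.
\]
Insert this in Eq.~\eqref{weighted}, and use Eq.~\eqref{dkw} for $Z_1$ and Fact
\ref{tail} under the integral:
\[
n\Dav_n(F)\le2+\sqrt n+\ln n+4(\sqrt n-1)\le6\sqrt n .
\]
This is the bound claimed in Theorem \ref{sharp}. \qed

\section{Proof of Theorem 4}

We reduce split bids to single bids. Write $p=\pmono(v)$, and let $B$ be the
event that some price $w<p/2$ earns more than $R(v)-2p$.

\begin{lemma}\label{nosplit}
If $B$ fails, then $\widetilde\delta_i(v)=\delta_i(v)$ for all $i$.
\end{lemma}

\begin{lemma}\label{rare}
If $F$ has a finite mean, then $\Pr\{B\}\to0$. If $F$ has a finite variance,
then $\Pr\{B\}=O(1/\sqrt n)$.
\end{lemma}

Lemma \ref{nosplit} gives $\widetilde\Delta^{max}_n\le\Dmax_n+\Pr\{B\}$, so part
(a) follows from Lemma \ref{rare} and Theorems \ref{max} and \ref{sharp}.

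The expectation in part (b) is likewise at most $\Dav_n+\Pr\{W\cap B\}$. Fix
$D>0$. If $W\cap B$ holds and $v_1\le D$, then $p\le D$. Replacing every $v_i$
by $\min\{v_i,D\}$ does not change what any price up to $D$ earns, and higher
prices now earn nothing. So the capped vector has the same price and revenue,
and it still satisfies $B$. Lemma \ref{rare} for the capped distribution gives
$\limsup_n\Pr\{W\cap B\}\le\Pr\{v_1>D\}$. Letting $D\to\infty$ proves (b).

\begin{proof}[Proof of Lemma \ref{nosplit}]
Taking $u=1$ shows that $\pmulti(v_{-i})\le\pstr(v_{-i})\le p$. Suppose that the
first inequality is strict. Then user $i$ has $u\ge2$ bids that all win at some
price $w$ with $uw<p$, so $w<p/2$. Moreover,
\[
w\,(N_v(w)+u)\ge w\,(N_{v_{-i}}(w)+u)\ge R(v_{-i})\ge R(v)-p .
\]
Hence $wN_v(w)>R(v)-2p$, and $B$ holds.
\end{proof}

For Lemma \ref{rare} we may again assume that $F$ is not concentrated at $0$.
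Take $c$, $\ell$, $T$ and $G$ from Section 6, with $n$ so large that $\ell>8$.
We need two facts about deleting users.

\begin{fact}\label{drop}
On $B\cap G$, every set $S\subseteq T$ of eight users has
$\pmono(v_{-S})<\frac34p$.
\end{fact}

\begin{proof}
Let $q=\pmono(v_{-S})$, and let $w$ be as in the definition of $B$. By Lemma
\ref{top}(a), all eight deleted bids are at least $q$. Therefore
\[
R(v)-8q\ \ge\ q\,(N_v(q)-8)\ =\ R(v_{-S})\ \ge\ w\,(N_v(w)-8)\ >\ R(v)-6p .
\qedhere
\]
\end{proof}

\begin{fact}\label{step}
For all $v$ and $i$, $\pmono(v_{-i})\ge(1-\delta_i(v))\,\pmono(v)$.
\end{fact}

\begin{proof}
Deleting a loser leaves the earnings of $\pmono(v)$ unchanged and raises no
others, so the price stays the same. If $i$ wins, the right side is
$\pstr(v_{-i})$. This is the least solution of \eqref{feasible}, and
$\pmono(v_{-i})$ is a solution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rare}]
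Delete eight users one at a time, chosen uniformly and independently of $v$, and
let $S$ be the set deleted. Let $d_j$ be the discount of the $j$th of them in
the vector from which she is deleted. Then $E[d_j]=\Dav_{n+1-j}(F)$, and Fact
\ref{step} gives
\[
\pmono(v_{-S})\ge p\prod_{j=1}^8(1-d_j)\ge p\Big(1-\sum_{j=1}^8d_j\Big).
\]
By Fact \ref{drop}, $\sum_jd_j>1/4$ whenever $B\cap G$ holds and $S\subseteq T$.
Markov's inequality now yields
\[
\Pr\{B\cap G\}\cdot\binom{\ell}{8}\Big/\binom n8\ \le\
4\sum_{j=1}^8\Dav_{n+1-j}(F).
\]
The ratio of binomial coefficients tends to $c^8>0$, so
$\Pr\{B\cap G\}=O(1/\sqrt n)$ by Theorem \ref{sharp}. Together with Fact
\ref{good}, this proves Lemma \ref{rare} and hence Theorem \ref{msb}.
\end{proof}

\section{Proof of Theorem 5}

We arrange that one very high bid earns just more than selling to everybody.
Let $\gamma=1/50$, and let $F$ be the distribution on $\{1,4,4^2,\dots\}$ with
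$H(4^j)=\gamma4^{-j}$ for $j\ge1$. Take $L=4^J$ with $J\ge2$, and $n=L-1$. For
$2\le i\le n$, let $A_i$ be the event that $v_1=4$, $v_i=L$, and each of the
prices $4,4^2,\dots,4^J$ earns less than $L/2$ from the other $n-2$ users. On
$A_i$, only user $i$ has value at least $L$, so these events are disjoint.

\begin{fact}\label{gain}
On $A_i$, $\widetilde\delta_1(v)\ge1-3/L$.
\end{fact}

\begin{proof}
The price $L$ earns $L$, the price $1$ earns $L-1$, and each power of $4$
between them earns less than $L/2+2\cdot L/4=L$. So $\pmono(v)=L$. If user 1
instead submits three bids of $1$, the price $1$ earns $L+1$ and becomes the
unique optimum. Hence $\pmulti(v_{-1})\le3<v_1$.
\end{proof}

\begin{fact}\label{often}
$\sum_{i=2}^n\Pr\{A_i\}\ge9\gamma^2/256$.
\end{fact}

\begin{proof}
For $1\le j\le J$, the amount that $w=4^j$ earns from $n-2$ users has mean at
most $\gamma L\le L/4$ and variance at most $\gamma wL$. By Chebyshev's
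inequality, it reaches $L/2$ with probability at most $16\gamma w/L$. These
bounds sum to less than $64\gamma/3<1/2$. By independence,
\[
\Pr\{A_i\}\ge\frac{3\gamma}{16}\cdot\frac{3\gamma}{4L}\cdot\frac12 ,
\]
and there are $L-2\ge L/2$ choices of $i$.
\end{proof}

By Facts \ref{gain} and \ref{often},
$\limsup_n\widetilde\Delta^{average}_n(F)\ge9\gamma^2/256>0$, which is Theorem
\ref{counter}. \qed

\end{document}
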